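\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{set-up}[theorem]{Set-up}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{theorem}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Proj}{Proj}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bP}{\mathbb{P}}
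\newcommand{\bQ}{\mathbb{Q}}

\begin{document}

\title[Cotangent bundles of smooth images]{On the cotangent bundle of smooth images of projective manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Smooth families, ample cotangent bundles, Chern classes, vanishing theorems, rigidity.}
\subjclass[2020]{14D06, 14J60, 14C17, 14F17.}

\begin{abstract}
We prove that the image of a complex projective manifold with ample cotangent bundle under a smooth morphism again has ample cotangent bundle. The same holds for nef cotangent bundles if the fibers have non-zero Euler characteristic, or if the total space has dimension at most four. We also establish an infinitesimal form of Viehweg's rigidity conjecture for semistable families whose logarithmic relative cotangent bundle is nef and has big tautological class.
\end{abstract}

\maketitle

\section{Introduction and main results}

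\subsection{Introduction}
Many positivity properties of the canonical bundle pass from the total space of a smooth projective family to its base. By a theorem of Koll\'ar, Miyaoka and Mori \cite[Cor.~2.9]{KMM}, a smooth image of a Fano manifold is Fano. At the other end of the classification, Popa and Schnell \cite{PS} showed that a smooth image of a manifold of general type is of general type. This paper is concerned with the corresponding problem for the whole cotangent bundle.

\begin{question}[Smooth descent]\label{q:main}
Let $f\colon X\to Y$ be a smooth surjective morphism of projective manifolds.
\begin{enumerate}
\item If $\Omega^1_X$ is ample, is $\Omega^1_Y$ ample?
\item If $\Omega^1_X$ is nef, is $\Omega^1_Y$ nef?
\end{enumerate}
\end{question}

For tangent bundles such statements are formal, because $f^*T_Y$ is a quotient of $T_X$. In contrast, $f^*\Omega^1_Y$ is a \emph{subbundle} of $\Omega^1_X$, and subbundles of ample bundles can be arbitrarily negative.

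We work over $\bC$. Projective bundles parametrize rank one quotients, and $\chi$ is the topological Euler characteristic. Since the finite part of the Stein factorization of a smooth morphism is \'etale, we may assume in Question~\ref{q:main} that $f$ has connected fibers.

Our main result answers the first question completely and the second in several cases.

\begin{theorem}\label{thm:main}
Let $f\colon X\to Y$ be a smooth surjective morphism of projective manifolds with connected fibers, and let $F$ be a fiber.
\begin{enumerate}
\item If $\Omega^1_X$ is ample, then $\Omega^1_Y$ is ample.
\item If $\Omega^1_X$ is globally generated, then $\sO_{\bP(\Omega^1_Y)}(1)$ is semi-ample.
\item If $\Omega^1_X$ is nef, then $\Omega^1_Y$ is nef in each of the following cases:
\begin{enumerate}
\item $\chi(F)\neq 0$;
\item all fibers have semi-ample canonical bundle, and $\kappa(F)\leq 2$;
\item all fibers have globally generated cotangent bundle;
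\item $\dim X\leq 4$.
\end{enumerate}
\end{enumerate}
\end{theorem}

We do not settle Question~\ref{q:main}(2) in full. The case that remains is described in Section~\ref{sect:remarks}.

Further descent theorems for the anticanonical bundle are due to Fujino and Gongyo \cite{FG} and to Birkar and Chen \cite{BC}. For the log canonical bundle see Park \cite{Park}. We have not found Question~\ref{q:main} in print, and the closest results that we know are the following. H\"oring \cite{Hor} showed that nefness of the cotangent bundle passes to the base of the Iitaka fibration of a suitable \'etale cover, when the canonical bundle is semi-ample. The opposite direction, from the base to the total space, was studied by Schneider \cite{Sch} for Kodaira fibrations and by Jabbusch \cite{Jab} for towers of curves. See also the recent work of Wan \cite{Wan}.

The question is related to two open problems on moduli of canonically polarized manifolds. Viehweg and Zuo asked whether the logarithmic cotangent bundle of the moduli stack is weakly positive, and whether positivity of the cotangent bundle of the fibers makes it big \cite[Problem~1.5]{VZ}. \emph{Viehweg's rigidity conjecture} predicts that a family with quasi-finite moduli map is rigid if its fibers have ample cotangent bundle, cf.~\cite[Conj.~1.5]{Pat}. We prove the following statement in this direction.

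\begin{theorem}\label{thm:rigid}
Let $f\colon X\to C$ be a semistable family with connected fibers of dimension $n\geq 1$ over a smooth projective curve, and let $\Delta$ be the union of the singular fibers. Assume that the general fiber has ample cotangent bundle and that $\sG=\Omega^1_{X/C}(\log\Delta)$ is nef. Set
\[
\sR=R^1f_*T_{X/C}(-\log\Delta)/\mathrm{torsion}.
\]
Then $\sR^*$ is nef. If in addition $\sO_{\bP(\sG)}(1)$ is big, then $H^0(C,\sR)=0$. In other words, every logarithmic first order deformation of $f$ over $C$ is trivial on the general fiber.
\end{theorem}

For non-isotrivial, relatively minimal families of curves the assumptions on $\sG$ always hold, and Theorem~\ref{thm:rigid} is Arakelov's rigidity theorem \cite{Ara}. In higher dimension they are additional hypotheses, so Theorem~\ref{thm:rigid} settles neither of the two open problems.

\subsection{Outline of the proofs}
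The proof of Theorem~\ref{thm:main} uses only one feature of the inclusion $f^*\Omega^1_Y\subset\Omega^1_X$, namely that its corank equals the relative dimension of $f$. We write $\sE\langle\delta\rangle$ for the twist of a vector bundle $\sE$ by a $\bQ$-Cartier $\bQ$-divisor $\delta$, as in \cite[Sect.~6.2]{Laz}.

\begin{theorem}[Descent for subbundles]\label{thm:descent}
Let $f\colon X\to Y$ be a surjective morphism of projective varieties with general fiber $F$ of dimension $n$. Let
\[
0\longrightarrow f^*\sV\longrightarrow\sE\longrightarrow\sG\longrightarrow 0
\]
be an exact sequence of vector bundles with $\rk\sG=n$, and set $e=\int_F c_n(\sG)$.
\begin{enumerate}
\item If $e\neq 0$ and $\sE\langle -f^*\delta\rangle$ is nef, then $\sV\langle-\delta\rangle$ is nef.
\item If $\sE$ is ample, then $\sV$ is ample.
\item If $Y$ and $f$ are smooth, $e\neq 0$ and $\sE$ is globally generated, then $e>0$ and $\sO_{\bP(\sV)}(e)$ is globally generated.
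\end{enumerate}
\end{theorem}

\subsubsection{Top Chern classes}
A line bundle quotient $\sQ$ of $\sV$ along a curve in $Y$ determines a quotient of $\sE$ of rank $n+1$ on a variety of dimension $n+1$. The top Chern class of this quotient has degree $e\cdot\deg\sQ$. Positivity of Chern classes of nef bundles therefore controls $\deg\sQ$.

This argument gives nothing when $\chi(F)=0$, for instance when $F$ is fibered in abelian varieties. To treat such fibers we replace $X$ by a submanifold.

\begin{theorem}[Reduction to canonically polarized fibers]\label{thm:reduction}
In the setting of Theorem~\ref{thm:main}, assume that every fiber has nef cotangent bundle and semi-ample canonical bundle. Then there is a connected projective submanifold $W\subseteq X$, smooth and surjective over $Y$, whose fibers over $Y$ have pure dimension $\kappa(F)$ and ample canonical bundle.
\end{theorem}

\subsubsection{Periods and vanishing}
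Theorem~\ref{thm:rigid} is the special case $\sG=\Omega^1_{X/C}(\log\Delta)$ of the next result, in which the rank again equals the relative dimension.

\begin{theorem}[Vanishing for nef bundles]\label{thm:vanishing}
Let $f\colon X\to C$ be a surjective morphism with connected fibers from a projective manifold of dimension $n+1\geq 2$ to a smooth curve. Let $\sG$ be a nef vector bundle of rank $n$ on $X$ that is ample on the general fiber, and set $\sR=R^1f_*(\sG^*)/\mathrm{torsion}$.
\begin{enumerate}
\item If $\sO_{\bP(\sG)}(1)$ is big, then $H^0(C,\sR)=0$.
\item In any case $\sR^*$ is nef.
\end{enumerate}
\end{theorem}

When $\sG$ is ample on all of $X$, this follows from Le Potier's vanishing theorem \cite{LeP}. In general we use the affine bundle attached to a class in $H^1(X,\sG^*)$, a construction that goes back to Grauert \cite{Gra}. Over a general point of $C$ it has the homotopy type of the fiber of $f$, which is a cycle of the middle dimension. Integrating top degree forms over this cycle gives a non-zero map from a direct image sheaf to $\sO_C$. The Kawamata--Viehweg vanishing theorem forbids such a map.

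\subsection{Organization}
Section~\ref{sect:prelim} recalls the results that we use and constructs flat families over curves. Theorems~\ref{thm:descent}, \ref{thm:reduction} and~\ref{thm:main} are proved in Section~\ref{sect:descent}, and Theorem~\ref{thm:vanishing} in Section~\ref{sect:vanishing}. Section~\ref{sect:remarks} contains a logarithmic version, examples and open questions.

\section{Background results and constructions}\label{sect:prelim}

\subsection{Positivity of vector bundles}
We use the following standard facts \cite[Sects.~6.1--6.2]{Laz}. Nefness of $\bQ$-twisted bundles is preserved by pull-backs, quotients and extensions. The twist of a nef bundle by an ample class is ample, and ampleness is preserved by small twists. Finally, $\sV\langle-\delta\rangle$ is nef on $Y$ if and only if
\[
\deg\sQ\geq\deg\gamma^*\delta
\]
for every non-constant morphism $\gamma\colon C\to Y$ from a smooth projective curve and every line bundle quotient $\gamma^*\sV\to\sQ$.

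\begin{theorem}[{Bloch--Gieseker \cite{BG}, Fulton--Lazarsfeld \cite{FL}; see \cite[Sect.~8.2.A]{Laz}}]\label{thm:BG}
Let $\sE$ be a nef $\bQ$-twisted vector bundle of rank $d$ on a projective variety $Z$ of dimension $d$. Then $\int_Zc_d(\sE)\geq 0$. The inequality is strict if $\sE$ is ample.
\end{theorem}

By summing over components with their multiplicities, the same holds for projective schemes of pure dimension $d$.

We also need the following structure theorem.

\begin{theorem}[H\"oring \cite{Hor}]\label{thm:horing}
Let $F$ be a projective manifold with $\Omega^1_F$ nef and $K_F$ semi-ample. Then $F$ has a finite \'etale cover whose Iitaka fibration is a smooth morphism, with abelian varieties as fibers, onto a projective manifold with ample canonical bundle.
\end{theorem}

Here the Iitaka fibration is the morphism onto the $\Proj$ of the canonical ring. Its base or its fibers may be points.

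\subsection{Flat families over curves}
If $Y$ and $f$ are smooth, the following proposition holds with $Z=X\times_YC$.

\begin{proposition}\label{prop:flat}
In the setting of Theorem~\ref{thm:descent}, let $\gamma\colon C\to Y$ be a morphism from a smooth projective curve. After replacing $C$ by a finite cover, there are a flat projective morphism $g\colon Z\to C$ of pure relative dimension $n$ and a morphism $u\colon Z\to X$ such that $f\circ u=\gamma\circ g$ and
\[
\int_{g^{-1}(c)}c_n(u^*\sG)=e\qquad\text{for every }c\in C.
\]
\end{proposition}

\begin{proof}
By the flattening theorem \cite{RG} and resolution of singularities, there is a birational morphism $Y'\to Y$ from a projective manifold such that the main component $X'$ of $X\times_YY'$ is flat over $Y'$. The fibers of $X'\to Y'$ have pure dimension $n$. By conservation of number \cite[Sect.~10.2]{Ful}, the degree of $c_n(\sG)$ is the same on all of them, and so it equals $e$. After a finite cover, $\gamma$ lifts to $Y'$. Take $Z=X'\times_{Y'}C$.
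\end{proof}

\section{Descending positivity to the base}\label{sect:descent}

We first prove Theorem~\ref{thm:descent}. We then deduce Theorem~\ref{thm:main}, and leave the proof of Theorem~\ref{thm:reduction} to the end of the section.

\begin{proof}[Proof of Theorem~\ref{thm:descent}]
(1) The restriction $\sG|_F$ is nef. As $e\neq 0$, Theorem~\ref{thm:BG} gives $e>0$.

Let $\gamma\colon C\to Y$ be a non-constant morphism from a smooth projective curve, and let $\gamma^*\sV\to\sQ$ be a line bundle quotient with kernel $\sV'$. We have to show that $\deg\sQ\geq\deg\gamma^*\delta$. This inequality is unaffected by finite covers of $C$, so we may use the morphisms $g$ and $u$ of Proposition~\ref{prop:flat}.

The sheaf $g^*\sV'$ is a subbundle of $g^*\gamma^*\sV=u^*f^*\sV$, hence of $u^*\sE$. The quotient $\sE_\sQ=u^*\sE/g^*\sV'$ is a vector bundle of rank $n+1$ and sits in an exact sequence
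\[
0\longrightarrow g^*\sQ\longrightarrow\sE_\sQ\longrightarrow u^*\sG\longrightarrow 0.
\]
Set $\eta=g^*\gamma^*\delta$. Then $\sE_\sQ\langle-\eta\rangle$ is a quotient of $u^*(\sE\langle-f^*\delta\rangle)$, so it is nef. As $Z$ has pure dimension $n+1$, Theorem~\ref{thm:BG} and the Whitney formula give
\[
0\leq\int_Zc_{n+1}\big(\sE_\sQ\langle-\eta\rangle\big)
=\int_Zg^*\big(c_1(\sQ)-\gamma^*\delta\big)\cdot c_n\big(u^*\sG\langle-\eta\rangle\big).
\]
The product of two divisor classes pulled back from $C$ is zero. We may therefore drop the twist in the last factor. Since $g$ is flat, we obtain
\[
0\leq\big(\deg\sQ-\deg\gamma^*\delta\big)\cdot e,
\]
which proves (1).

(2) Here $\sG|_F$ is ample, so $e>0$ by Theorem~\ref{thm:BG}. Let $A$ be an ample divisor on $Y$. For small rational $\varepsilon>0$ the twist $\sE\langle-\varepsilon f^*A\rangle$ is ample. By (1) the twist $\sV\langle-\varepsilon A\rangle$ is nef, and thus $\sV$ is ample.

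(3) As in (1) we have $e>0$. Set $P=\bP(\sV)$ and $Z=X\times_YP$, with projections $g\colon Z\to P$ and $u\colon Z\to X$. The construction above, applied to the tautological quotient, gives an exact sequence
\[
0\longrightarrow g^*\sO_P(1)\longrightarrow\sE'\longrightarrow u^*\sG\longrightarrow 0
\]
in which $\sE'$ is globally generated of rank $n+1$.

Fix a point $p\in P$. The zero scheme $T$ of a general section of $\sE'$ represents $c_{n+1}(\sE')$. It is disjoint from $g^{-1}(p)$, because that fiber has dimension $n$. Hence $g_*[T]$ is an effective divisor on the manifold $P$ that does not pass through $p$. By the projection formula, its linear equivalence class is
\[
g_*\big(g^*c_1(\sO_P(1))\cdot c_n(u^*\sG)\big)=e\cdot c_1(\sO_P(1)).
\]
So $\sO_P(e)$ is generated at $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:descent} to the sequence
\[
0\longrightarrow f^*\Omega^1_Y\longrightarrow\Omega^1_X\longrightarrow\Omega^1_{X/Y}\longrightarrow 0,
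\]
for which $e=(-1)^{\dim F}\chi(F)$. This gives (1) and (3a).

For the other statements we may assume that $\dim Y\geq 1$. Every fiber then has nef cotangent bundle and semi-ample canonical bundle. Indeed, in cases (2) and (3c) the canonical bundle of a fiber is globally generated, and in case (3d) we use the abundance theorem in dimension at most three \cite{Kaw}.

Let $W\subseteq X$ be given by Theorem~\ref{thm:reduction}. The bundle $\Omega^1_W$ is a quotient of $\Omega^1_X|_W$. It is therefore nef, and in case (2) it is globally generated. Set $k=\kappa(F)$. By Theorem~\ref{thm:descent} applied to $W\to Y$, it suffices to show that
\[
\int_Sc_k(\Omega^1_S)>0
\]
for each connected component $S$ of a fiber of $W\to Y$.

If $k\leq 2$, then $S$ is a point, a curve of genus at least two, or a surface of general type. The inequality holds in all three cases, which proves (3b).

In cases (2) and (3c) the bundle $\Omega^1_S$ is globally generated. If $k\geq 1$ and the integral were zero, a general holomorphic one-form on $S$ would have no zeros. But every holomorphic one-form on a positive-dimensional manifold with ample canonical bundle has a zero, by a theorem of Zhang \cite{Zha}. This proves (2) and (3c).

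It remains to prove (3d). If $\dim Y\geq 2$, then $\dim F\leq 2$ and (3b) applies. If $\dim Y=1$, we only need to exclude $Y=\bP^1$. In that case $W\to\bP^1$ is a smooth family of canonically polarized manifolds, with connected fibers since $\bP^1$ is simply connected. Such a family is isotrivial by a theorem of Kov\'acs \cite{Kov}. Its fibers have finite automorphism groups, so it is trivial. Then $X$ contains a rational curve, contradicting the nefness of $\Omega^1_X$.
\end{proof}

\noindent
\emph{Proof of Theorem~\ref{thm:reduction}.}
The morphism $f$ is a differentiable fiber bundle, and $\Gamma=\pi_1(F)$ is finitely generated. For $N\geq 1$ let $\Gamma_N$ be the intersection of all subgroups of $\Gamma$ of index at most $N$. It is a characteristic subgroup of finite index, so it determines a Galois \'etale cover $F^N_y\to F_y$ of each fiber. Over a ball $B\subset Y$ these covers form a Galois \'etale cover
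\[
\rho\colon X^N_B\longrightarrow f^{-1}(B).
\]

Call $y\in Y$ \emph{$N$-good} if the Iitaka fibration of $F^N_y$ has the properties listed in Theorem~\ref{thm:horing}.

\begin{claim}\label{claim:good}
There is an $N$ such that all points of $Y$ are $N$-good. Moreover, over small balls $B$ the Iitaka fibrations of the $F^N_y$ form a smooth projective morphism $q\colon X^N_B\to S_B$, where $S_B$ is smooth and projective over $B$.
\end{claim}

\noindent
\emph{Proof of Claim~\ref{claim:good}.}
The properties in Theorem~\ref{thm:horing} are inherited by further finite \'etale covers, as one sees by taking the Stein factorization. Hence each point of $Y$ is $N$-good for all sufficiently large $N$. Since $Y$ is compact, it suffices to show that being $N$-good is an open condition, and to construct $q$ near an $N$-good point $y$.

Let $B$ be a small ball around $y$. By Siu's invariance of plurigenera \cite{Siu}, the sheaves $(f\circ\rho)_*\omega^m_{X^N_B/B}$ are locally free and commute with base change. In particular, after shrinking $B$, some $\omega^m_{X^N_B/B}$ is generated over $B$. We obtain a morphism
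\[
q\colon X^N_B\longrightarrow S_B:=\Proj_B\bigoplus_{j\geq 0}(f\circ\rho)_*\omega^{jm}_{X^N_B/B}.
\]
The space $S_B$ is flat over $B$, and $q$ restricts to the Iitaka fibration on every fiber.

The fiber of $S_B$ over $y$ is smooth with ample canonical bundle. After shrinking $B$, the same holds for all fibers. The morphism $q$ between smooth $B$-spaces is smooth over $y$, so after shrinking again it is smooth. Its fibers are then small deformations of abelian varieties and are projective, so they are abelian varieties. This proves the claim.

\smallskip

Fix such an $N$ and an ample line bundle $\sL$ on $X$. We use the same letter for its pull-backs. For $x\in X^N_B$, let $A_x$ be the fiber of $q$ through $x$, and let $\iota_x$ be the inversion of $A_x$ for the group law with origin $x$. Define
\[
W_B=\big\{x\in X^N_B\ \big|\ \iota_x^*(\sL|_{A_x})\cong\sL|_{A_x}\big\}.
\]

\begin{claim}\label{claim:etale}
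$W_B$ is a closed submanifold of $X^N_B$, finite, \'etale and surjective over $S_B$.
\end{claim}

\noindent
\emph{Proof of Claim~\ref{claim:etale}.}
The statement is local on $S_B$ in the analytic topology. We may thus choose a section and regard $q$ as a family of abelian varieties. Let $\varphi_\sL(a)=t_a^*\sL\otimes\sL^{-1}$ be the isogeny to the dual family defined by $\sL$. From $\iota_x=t_{2x}\circ[-1]$ we get
\[
\iota_x^*\sL\cong[-1]^*\sL\otimes\varphi_\sL(-2x).
\]
So $W_B$ is the preimage of the section $[-1]^*\sL\otimes\sL^{-1}$ of the dual family under the isogeny $2\varphi_\sL$. This isogeny is finite, \'etale and surjective, and the claim follows.

\smallskip

By the two claims, $W_B$ is smooth over $B$, and its fibers have pure dimension $\kappa(F)$ and ample canonical bundle. The Galois group of $\rho$ acts freely. It preserves $\sL$ and the Iitaka fibrations, and hence $W_B$. Therefore $\rho(W_B)$ is a closed submanifold of $f^{-1}(B)$ with the same properties.

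The set $\rho(W_B)\cap F_y$ depends only on $F_y$, $\sL|_{F_y}$ and $N$. So the $\rho(W_B)$ glue to a closed submanifold of $X$, which is projective by Chow's theorem. Any connected component $W$ is smooth and proper over $Y$, hence surjective, and has the required properties. \qed

\section{Vanishing and rigidity}\label{sect:vanishing}

In this section we prove Theorem~\ref{thm:vanishing}. Note first that every global section of $\sR$ comes from $H^1(X,\sG^*)$. Indeed, on the curve $C$ the torsion of $R^1f_*(\sG^*)$ is a direct summand, and $H^2(C,f_*\sG^*)=0$.

Suppose that part (1) fails. Then there is a class $\nu\in H^1(X,\sG^*)$ that is non-zero on the generic fiber. This property, as well as the hypotheses on $\sG$, is preserved by finite base change and by modifications of finitely many fibers. By semistable reduction \cite{KKMS} we arrive at the following situation.

\begin{set-up}\label{setup}
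The family $f\colon X\to C$ is semistable, with singular fibers $\Delta$. The bundle $\sG$ is as in Theorem~\ref{thm:vanishing}(1), and
\begin{equation}\label{eq:ext}
0\longrightarrow\sO_X\longrightarrow\sE\longrightarrow\sG\longrightarrow 0
\end{equation}
is an extension that does not split on the geometric generic fiber $F$. We set
\[
P=\bP(\sE),\qquad D=\bP(\sG)\in|\sO_P(1)|,\qquad Z=P\smallsetminus D.
\]
The projection $p\colon Z\to X$ is the affine bundle of splittings of \eqref{eq:ext}. We write $h\colon P\to C$ and $g\colon Z\to C$ for the maps to $C$, and $P_F$, $D_F$, $Z_F$ for the geometric generic fibers. We regard these as complex varieties by choosing an isomorphism of fields $\overline{\bC(C)}\cong\bC$.
\end{set-up}

The variety $Z_F$ is smooth of dimension $2n$, and
\[
H^{2n}(Z_F,\bC)\cong H^{2n}(F,\bC)\cong\bC.
\]
Although $Z_F$ need not be affine, this group is generated by an algebraic form.

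\begin{proposition}\label{prop:forms}
The natural map $H^0(Z_F,\Omega^{2n}_{Z_F})\to H^{2n}(Z_F,\bC)$ is surjective.
\end{proposition}

We first explain how Proposition~\ref{prop:forms} implies the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:vanishing}]
(1) We derive a contradiction from Set-up~\ref{setup}. Consider the relative logarithmic de Rham complex $\Omega^\bullet_{Z/C}(\log p^*\Delta)$. Since $f$ is semistable, its term of top degree $2n$ is $\omega_{Z/C}$. The inclusion of this term induces an $\sO_C$-linear map
\begin{equation}\label{eq:period}
g_*\omega_{Z/C}\longrightarrow R^{2n}g_*\Omega^\bullet_{Z/C}(\log p^*\Delta).
\end{equation}

Zariski locally on $X$, the morphism $p$ is a product with affine $n$-space. By the algebraic Poincar\'e lemma, the pull-back
\[
\Omega^\bullet_{X/C}(\log\Delta)\longrightarrow p_*\Omega^\bullet_{Z/C}(\log p^*\Delta)
\]
is a quasi-isomorphism. The target of \eqref{eq:period} is therefore $R^{2n}f_*\Omega^\bullet_{X/C}(\log\Delta)$, which is the cokernel of
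\[
d\colon R^nf_*\Omega^{n-1}_{X/C}(\log\Delta)\longrightarrow R^nf_*\omega_{X/C}\cong\sO_C.
\]
This map is $\sO_C$-linear, and by Hodge theory it vanishes at the generic point. Hence it is zero, and the target of \eqref{eq:period} is $\sO_C$.

By Proposition~\ref{prop:forms}, the map \eqref{eq:period} is non-zero at the generic point. Its source is the increasing union of the sheaves $h_*\omega_{P/C}(mD)$. So for some $m\geq 1$ we have
\begin{equation}\label{eq:hom}
\Hom\big(h_*\omega_{P/C}(mD),\sO_C\big)\neq 0.
\end{equation}

On the other hand, $\sE$ is an extension of nef bundles, so $D$ is nef. The line bundle $\sO_{\bP(\sG)}(1)$ is nef and big on a variety of dimension $2n$, and therefore
\[
D^{2n+1}=c_1\big(\sO_{\bP(\sG)}(1)\big)^{2n}>0.
\]
Thus $D$ is nef and big. The Kawamata--Viehweg vanishing theorem \cite[Thm.~4.3.1]{Laz} gives $H^1(P,\omega_P(mD))=0$. By the Leray spectral sequence,
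\[
H^1\big(C,\omega_C\otimes h_*\omega_{P/C}(mD)\big)=0.
\]
By Serre duality this contradicts \eqref{eq:hom}.

(2) Suppose that $\sR^*$ is not nef. Then there are a finite cover $\gamma\colon C'\to C$ by a smooth curve and a line subbundle $\sN\subset\gamma^*\sR$ of positive degree. Let $X'$ be a resolution of $X\times_CC'$ that is an isomorphism over the generic point of $C'$. Denote its projections by $u\colon X'\to X$ and $f'\colon X'\to C'$, and set $\sG'=u^*\sG\otimes f'^*\sN$.

The bundle $\sG'$ is nef, and it is ample on the general fiber. Let $\xi$ be the tautological class of $\bP(u^*\sG)$, and let $\Phi$ be a general fiber of $\bP(u^*\sG)\to C'$. Then
\[
c_1\big(\sO_{\bP(\sG')}(1)\big)^{2n}=\xi^{2n}+2n\cdot\deg\sN\cdot(\xi|_\Phi)^{2n-1}>0.
\]
So (1) applies to $\sG'$. But by flat base change and pull-back to $X'$, the inclusion $\sN\subset\gamma^*\sR$ gives a non-zero section of $R^1f'_*(\sG'^*)/\mathrm{torsion}$. This is a contradiction.
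\end{proof}

\noindent
\emph{Proof of Proposition~\ref{prop:forms}.}
We begin by showing that $Z_F$ is close to being affine.

\begin{claim}\label{claim:small}
There are a projective morphism $\varphi\colon Z_F\to Z'$ to an affine variety and a finite set $\Sigma\subset Z'$ such that $\varphi$ is finite over $Z'\smallsetminus\Sigma$ and $\dim\varphi^{-1}(\Sigma)<n$.
\end{claim}

\noindent
\emph{Proof of Claim~\ref{claim:small}.}
Since $\sG|_F$ is ample, the divisor $D_F$ has ample normal bundle. It is therefore semi-ample \cite[Ex.~1.2.30]{Laz}. Let $\overline\varphi\colon P_F\to P'$ be the surjection defined by a base point free multiple. Then $D_F$ is the preimage of a hyperplane section $D'\subset P'$. Set $Z'=P'\smallsetminus D'$ and $\varphi=\overline\varphi|_{Z_F}$.

The fibers of $\overline\varphi$ over $D'$ are finite, because $\sO(D_F)|_{D_F}$ is ample. So the set $\Sigma$ of points with positive-dimensional fiber is closed in $P'$ and contained in the affine variety $Z'$. It is thus finite.

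Let $T$ be an irreducible component of $\varphi^{-1}(\Sigma)$. It is complete and $p$ is affine, so $T\to F$ is finite. If $\dim T=n$, then $T\to F$ is a finite surjection on which \eqref{eq:ext} splits. By the trace map, \eqref{eq:ext} would split on $F$, contrary to assumption. This proves the claim.

\smallskip

Let $\alpha\in H^{2n}(Z_F,\bC)$. By Claim~\ref{claim:small} we have $H^{2n}(\varphi^{-1}(\Sigma),\bC)=0$. Since $\varphi$ is proper, $\alpha$ vanishes on the preimage $U$ of a sufficiently small Stein neighborhood of $\Sigma$.

In what follows, cohomology on $Z_F$ is algebraic and cohomology on $U$ is analytic. For $j\geq 1$, the sheaves $R^j\varphi_*\Omega^i_{Z_F}$ are supported on $\Sigma$. By the comparison theorem for projective morphisms, the restriction maps
\begin{equation}\label{eq:local}
H^j(Z_F,\Omega^i)\longrightarrow H^j(U,\Omega^i)
\end{equation}
are isomorphisms for all $i$ and all $j\geq 1$.

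Let $\Omega^{\leq r}$ be the quotient of the de Rham complex consisting of the terms of degree at most $r$. By \eqref{eq:local}, the cone of $R\Gamma(Z_F,\Omega^i)\to R\Gamma(U,\Omega^i)$ has no cohomology in positive degrees. Consequently the cone of
\[
R\Gamma(Z_F,\Omega^{\leq 2n-2})\longrightarrow R\Gamma(U,\Omega^{\leq 2n-2})
\]
has no cohomology in degrees greater than $2n-2$. The induced map on hypercohomology is thus surjective in degree $2n-1$ and injective in degree $2n$.

Now compare the exact sequences
\[
\bH^{2n-1}(\Omega^{\leq 2n-2})\to H^1(\Omega^{2n-1})\to\bH^{2n}(\Omega^{\leq 2n-1})\to\bH^{2n}(\Omega^{\leq 2n-2})
\]
on $Z_F$ and on $U$. Restriction is surjective on the first term, bijective on the second and injective on the fourth. By the four lemma it is injective on the third.

By Grothendieck's algebraic de Rham theorem, $H^{2n}(Z_F,\bC)=\bH^{2n}(Z_F,\Omega^\bullet)$. Since $\alpha|_U=0$, the image of $\alpha$ in $\bH^{2n}(Z_F,\Omega^{\leq 2n-1})$ is zero. The exact sequence
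\[
H^0(Z_F,\Omega^{2n})\longrightarrow\bH^{2n}(Z_F,\Omega^\bullet)\longrightarrow\bH^{2n}(Z_F,\Omega^{\leq 2n-1})
\]
shows that $\alpha$ is the class of an algebraic $2n$-form. \qed

\section{Concluding remarks and open questions}\label{sect:remarks}

Theorem~\ref{thm:descent} does not require $f$ to be smooth or even flat. It therefore applies to families with boundary and with singular fibers.

\begin{corollary}\label{cor:log}
Let $(X,\Delta)$ and $(Y,S)$ be projective manifolds with reduced simple normal crossing divisors. Let $f\colon X\to Y$ be a surjective morphism with $f^{-1}(S)\subseteq\Delta$ such that $f^*\Omega^1_Y(\log S)$ is a subbundle of $\Omega^1_X(\log\Delta)$. Assume that $\chi(F\smallsetminus\Delta)\neq 0$ for a general fiber $F$. If $\Omega^1_X(\log\Delta)$ is nef, then so is $\Omega^1_Y(\log S)$.
\end{corollary}

\begin{proof}
The quotient bundle has rank $n=\dim F$ and restricts to $\Omega^1_F(\log\Delta|_F)$. By the logarithmic Gauss--Bonnet formula, $e=(-1)^n\chi(F\smallsetminus\Delta)$. Now apply Theorem~\ref{thm:descent}(1) with $\delta=0$.
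\end{proof}

\begin{remark}
The smoothness of $f$ in Theorem~\ref{thm:main} is needed, since every projective manifold is a finite cover of a projective space. The numerical hypotheses of Theorem~\ref{thm:descent} are needed as well. Let $f\colon X=F\times\bP^1\to\bP^1$ be the projection, with $n=\dim F\geq 1$, and let $\sV=\sO_{\bP^1}(-1)$.
\begin{enumerate}
\item The bundle $f^*\sV$ is a subbundle of corank $n$ in the nef bundle $\sO_X^{\oplus(n+1)}$, with $e=0$.
\item If $\sL$ is sufficiently ample, then $n+2$ general sections of $\sL\otimes f^*\sV^{-1}$ have no common zero. They make $f^*\sV$ a subbundle of corank $n+1$ in the ample bundle $\sL^{\oplus(n+2)}$.
\end{enumerate}
\end{remark}

Two points separate Theorem~\ref{thm:main} from a full answer to Question~\ref{q:main}(2). The first is the semi-ampleness of the canonical bundles of the fibers. This is a case of the abundance conjecture, of which a proof has been announced in \cite{OAI}. We have not used that preprint. The second is the following problem, whose curvature version is a conjecture of Li and Zheng \cite{LZ}.

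\begin{question}\label{q:euler}
Let $S$ be a projective manifold with nef cotangent bundle and ample canonical bundle. Is $\chi(S)\neq 0$?
\end{question}

By Theorems~\ref{thm:descent} and~\ref{thm:reduction}, a positive answer to Question~\ref{q:euler} in dimension $k$ gives a positive answer to Question~\ref{q:main}(2) for all families whose fibers have semi-ample canonical bundle and Kodaira dimension $k$.

Finally, the bigness assumption in Theorem~\ref{thm:rigid} excludes trivial families, for which the conclusion can fail. In relative dimension one it is equivalent to non-isotriviality. We do not know whether this remains true in general.

\begin{question}
In the situation of Theorem~\ref{thm:rigid}, assume that $f$ is not isotrivial. Is $\sO_{\bP(\sG)}(1)$ big?
\end{question}

\begin{thebibliography}{KKMS73}

\bibitem[Ara71]{Ara} S.~Ju. Arakelov, \emph{Families of algebraic curves with fixed degeneracies}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{35} (1971).

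\bibitem[BC16]{BC} C.~Birkar and Y.~Chen, \emph{Images of manifolds with semi-ample anti-canonical divisor}, J. Algebraic Geom. \textbf{25} (2016).

\bibitem[BG71]{BG} S.~Bloch and D.~Gieseker, \emph{The positivity of the Chern classes of an ample vector bundle}, Invent. Math. \textbf{12} (1971).

\bibitem[FG12]{FG} O.~Fujino and Y.~Gongyo, \emph{On images of weak Fano manifolds}, Math. Z. \textbf{270} (2012).

\bibitem[Ful98]{Ful} W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem[FL83]{FL} W.~Fulton and R.~Lazarsfeld, \emph{Positive polynomials for ample vector bundles}, Ann. of Math. \textbf{118} (1983).

\bibitem[Gra65]{Gra} H.~Grauert, \emph{Mordells Vermutung \"uber rationale Punkte auf algebraischen Kurven und Funktionenk\"orper}, Publ. Math. IH\'ES \textbf{25} (1965).

\bibitem[H\"or13]{Hor} A.~H\"oring, \emph{Manifolds with nef cotangent bundle}, Asian J. Math. \textbf{17} (2013), arXiv:1111.3467.

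\bibitem[Jab09]{Jab} K.~Jabbusch, \emph{Positivity of cotangent bundles}, Michigan Math. J. \textbf{58} (2009), arXiv:0803.0622.

\bibitem[Kaw92]{Kaw} Y.~Kawamata, \emph{Abundance theorem for minimal threefolds}, Invent. Math. \textbf{108} (1992).

\bibitem[KKMS73]{KKMS} G.~Kempf, F.~Knudsen, D.~Mumford and B.~Saint-Donat, \emph{Toroidal embeddings I}, Lecture Notes in Math. 339, Springer, 1973.

\bibitem[KMM92]{KMM} J.~Koll\'ar, Y.~Miyaoka and S.~Mori, \emph{Rational connectedness and boundedness of Fano manifolds}, J. Differential Geom. \textbf{36} (1992).

\bibitem[Kov96]{Kov} S.~J. Kov\'acs, \emph{Smooth families over rational and elliptic curves}, J. Algebraic Geom. \textbf{5} (1996).

\bibitem[Laz04]{Laz} R.~Lazarsfeld, \emph{Positivity in algebraic geometry I, II}, Springer, 2004.

\bibitem[LeP75]{LeP} J.~Le Potier, \emph{Annulation de la cohomologie \`a valeurs dans un fibr\'e vectoriel holomorphe positif de rang quelconque}, Math. Ann. \textbf{218} (1975).

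\bibitem[LZ22]{LZ} P.~Li and F.~Zheng, \emph{Chern class inequalities on polarized manifolds and nef vector bundles}, Int. Math. Res. Not. (2022).

\bibitem[OAI26]{OAI} OpenAI, \emph{Log abundance in characteristic zero}, preprint, September 2026.

\bibitem[Par22]{Park} S.~G. Park, \emph{Logarithmic base change theorem and smooth descent of positivity of log canonical divisor}, arXiv:2210.02825.

\bibitem[Pat10]{Pat} Zs.~Patakfalvi, \emph{Arakelov--Parshin rigidity of towers of curve fibrations}, arXiv:1010.3069.

\bibitem[PS23]{PS} M.~Popa and C.~Schnell, \emph{On the behavior of Kodaira dimension under smooth morphisms}, Algebr. Geom. \textbf{10} (2023).

\bibitem[RG71]{RG} M.~Raynaud and L.~Gruson, \emph{Crit\`eres de platitude et de projectivit\'e}, Invent. Math. \textbf{13} (1971).

\bibitem[Sch86]{Sch} M.~Schneider, \emph{Complex surfaces with negative tangent bundle}, Complex analysis and algebraic geometry, Lecture Notes in Math. 1194, Springer, 1986.

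\bibitem[Siu02]{Siu} Y.-T. Siu, \emph{Extension of twisted pluricanonical sections with plurisubharmonic weight and invariance of semipositively twisted plurigenera for manifolds not necessarily of general type}, Complex geometry (G\"ottingen, 2000), Springer, 2002.

\bibitem[VZ02]{VZ} E.~Viehweg and K.~Zuo, \emph{Base spaces of non-isotrivial families of smooth minimal models}, Complex geometry (G\"ottingen, 2000), Springer, 2002, arXiv:math/0103122.

\bibitem[Wan26]{Wan} X.~Wan, \emph{Non-strict negativity of holomorphic bisectional curvature for compact relative K\"ahler fibrations}, arXiv:2609.11388.

\bibitem[Zha97]{Zha} Q.~Zhang, \emph{Global holomorphic one-forms on projective manifolds with ample canonical bundles}, J. Algebraic Geom. \textbf{6} (1997).

\end{thebibliography}

\end{document}
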